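\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\hr[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[A short proof for the Veronese construction]{A short proof of the real-rootedness of the Veronese construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Veronese construction, real-rooted polynomial, Bezoutian, Ehrhart $h^\ast$-polynomial, Hilbert series}
\subjclass[2020]{05A15, 13A02, 26C10, 52B20}

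\begin{document}

\begin{abstract}
Let $\sum a_nt^n=h(t)/(1-t)^d$, where $h$ has degree $s$ and nonnegative coefficients. We give a short proof of Jochemko's theorem that the numerator of $\sum a_{rn+i}t^n$, $0\le i<r$, is real-rooted for $r\ge s$, including her criteria for the roots to be negative and simple. One identity for an alternating bilinear form takes the place of the theory of interlacing polynomials. The theorem was originally stated for all $r\ge s-i$. We show that in the additional range $s-i\le r<s$ it is true for $d=1$ and false for every $d\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $\{a_n\}_{n\ge 0}$ be a real sequence which, for large $n$, is given by a polynomial of degree $d-1\ge 0$. For integers $0\le i<r$, the equations
\[
\sum_{n\ge 0}a_nt^n \ = \ \frac{h(t)}{(1-t)^d}
\qquad\text{and}\qquad
\sum_{n\ge 0}a_{rn+i}t^n \ = \ \frac{U_{r,i}^dh(t)}{(1-t)^d}
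\]
define polynomials $h(t)=h_0+\cdots+h_st^s$ and $U^d_{r,i}h(t)$. The linear operator $U_{r,i}^d$ is known as the Veronese construction. In Ehrhart theory, $U^d_{r,0}$ takes the $h^\ast$-polynomial of a $(d-1)$-dimensional lattice polytope $P$ to that of $rP$. In commutative algebra, $U^d_{r,i}$ describes the passage from the Hilbert series of a standard graded algebra $\bigoplus_n A_n$ to that of its Veronese module $\bigoplus_n A_{rn+i}$. For lattice polytopes \cite{Stanley} and for Cohen--Macaulay algebras the coefficients of $h$ are nonnegative.

Brenti and Welker \cite{BW} proved that in these situations $U_{r,0}^dh$ is real-rooted once $r$ is large. Beck and Stapledon \cite{BS} showed that for polytopes the threshold can be bounded in terms of the dimension, and they proposed the following value.

\begin{conj}[{\cite[Conjecture 5.1]{BS}}]\label{conj:BS}
If $P$ is a lattice polytope and $r\ge \dim P$, then the roots of $h^\ast(rP)$ are real, negative and simple.
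\end{conj}

Jochemko proved the conjecture by means of a result on arbitrary numerators with nonnegative coefficients \cite[Theorem 1.1]{Jochemko}. The purpose of this note is to give a short proof of that result, in the following form.

\begin{thm}\label{thm:main}
Let $h\neq 0$ be a polynomial of degree $s$ with nonnegative coefficients, let $d\ge1$, and let $0\le i<r$. Suppose that $r\ge s$, or that $d=1$ and $r\ge s-i$. Then the roots of $U_{r,i}^dh$ are
\begin{enumerate}
\item[(i)] real and nonpositive;
\item[(ii)] all negative if and only if $h_j>0$ for some $j\le i$;
\item[(iii)] simple, except possibly when $r=s\ge 2$ and $h_1=\cdots=h_{s-1}=0$.
\end{enumerate}
\end{thm}

The conclusions are those of \cite{Jochemko}, but the hypothesis contains a correction. In \cite{Jochemko}, and as quoted in \cite[Theorem 1.2]{Zhang}, real-rootedness is asserted for $r\ge s-i$ and every $d\ge 1$. That assertion is false: for $d=2$, $r=2$, $i=1$ and $s=3$ one finds
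\begin{equation}\label{eq:counter}
U^2_{2,1}(1+t^3) \ = \ 2+t+t^2 .
\end{equation}
The proof in \cite{Jochemko} treats the cases $s\le i<r$, $i<s<r$ and $i<s=r$, which together cover only $r\ge s$. In fact the assertion fails for every choice of parameters that Theorem~\ref{thm:main} leaves out.

\begin{prop}\label{prop:sharp}
Let $d\ge 2$ and $0\le i<r<s$. Then there is a polynomial $h$ of degree $s$ with nonnegative coefficients such that $U_{r,i}^dh$ has a non-real root.
\end{prop}

The earlier proofs rest on interlacing. Jochemko develops rules for sums of weakly and of strictly interlacing polynomials. Following Fisk \cite[Proposition 3.72 and Example 3.76]{Fisk}, she deduces that the polynomials $U^d_{r,j}1$ strictly interlace, and she then expands $U^d_{r,i}h$ in this family, case by case. Zhang \cite[Theorem 1.4 and Corollary 3.1]{Zhang} shortens the last step by starting the induction on $d$ at $h$ itself. His proof quotes Fisk's result and does not address the simplicity of the roots. For an approach to Veronese sections through total positivity, see Athanasiadis and Wagner \cite{AW}.

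We keep Zhang's induction and Fisk's device of cutting a sum into three blocks (see \cite[Proposition 2.2]{Jochemko}), and apply to them a classical bilinear form, the Bezoutian. The new point is that the induction step then becomes a one-line identity, equation \eqref{eq:key}, which contains a square. At a non-real or multiple root $w\ne0$ of $U_{r,i}^dh$ this square must vanish, and that forces $t^r-w$ to divide $h$. Reality and simplicity thus come from the same weak inequality. No roots are ordered or counted, and no limits, auxiliary families or results on real-rooted polynomials are needed.

Section~\ref{sec:form} introduces the form, and Section~\ref{sec:series} contains the proof of Theorem~\ref{thm:main}. The remaining sections are not needed for that proof. In Section~\ref{sec:applications} we recall how Conjecture~\ref{conj:BS} follows, in Section~\ref{sec:optimality} we prove Proposition~\ref{prop:sharp}, and in Section~\ref{sec:open} we state a question raised by the correction.

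\section{The Bezoutian}\label{sec:form}
Fix a complex number $w\neq 0$. For real Laurent polynomials $f,g\in\R[t,t^{-1}]$ define the real number
\[
[f,g] \ = \
\begin{cases}
\im\bigl(f(w)\overline{g(w)}\bigr)\big/\im w & \text{if } w\notin\R,\\[3pt]
f'(w)g(w)-f(w)g'(w) & \text{if } w\in\R.
\end{cases}
\]
In both cases this is the value at $(x,y)=(w,\overline w)$ of the Bezoutian $\bigl(f(x)g(y)-f(y)g(x)\bigr)/(x-y)$. The connection between its sign and interlacing goes back to Hermite and Biehler (see, e.g., \cite[Section~6.3]{RS}). We use only the following rules.

\begin{lem}\label{lem:form}
The form $[\cdot,\cdot]$ is $\R$-bilinear, and
\begin{enumerate}
\item[(i)] $[f,f]=0$ and $[tf,f]=|f(w)|^2$;
\item[(ii)] if $w$ is a non-real root or a multiple root of $f$, then $[f,g]=0$ for all $g$.
\end{enumerate}
\end{lem}
\begin{proof}
For $w\notin\R$ we have $[tf,f]=\im\bigl(w|f(w)|^2\bigr)/\im w=|f(w)|^2$. For $w\in\R$ use $(tf)'f-tff'=f^2$. The other claims can be read off from the definition.
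\end{proof}

\section{Sections of rational power series}\label{sec:series}
Fix $r\ge1$ and put $\sigma=1+t+\cdots+t^{r-1}$. For a real polynomial $p=\sum_n p_nt^n$, with $p_n=0$ for $n<0$, and for \emph{every} integer $j$, define the section
\[
p\hr{j} \ = \ \sum_{n\in\Z}p_{rn+j}\,t^n \ \in \ \R[t,t^{-1}].
\]
Comparing coefficients gives
\begin{equation}\label{eq:rules}
p\hr{j-r} \ = \ t\,p\hr{j}
\qquad\text{and}\qquad
(\sigma p)\hr{j} \ = \sum_{j-r<l\le j}p\hr{l}.
\end{equation}
Collecting the exponents congruent to $i$ modulo $r$ in $(1-t^r)^d\sum_n a_nt^n=\sigma^dh$ gives the standard formula (compare \cite[Lemma 3.2]{BS})
\begin{equation}\label{eq:U}
U_{r,i}^dh \ = \ (\sigma^dh)\hr{i}.
\end{equation}

With $w\ne0$ fixed as in Section~\ref{sec:form}, call $p$ \emph{ordered} if
\[
[\,p\hr{j},p\hr{k}\,] \ \ge \ 0 \qquad\text{for all integers $j,k$ with } 0<k-j<r .
\]

\begin{lem}\label{lem:start}
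A polynomial $h$ of degree at most $r$ with nonnegative coefficients is ordered.
\end{lem}
\begin{proof}
Let $0<k-j<r$. By bilinearity, $[h\hr{j},h\hr{k}]=\sum_{m,n}h_{rm+j}\,h_{rn+k}\,[t^m,t^n]$. In a nonzero term the indices $rm+j$ and $rn+k$ differ by at most $r$, so $m=n$ or $m=n+1$. In both cases $[t^m,t^n]\ge0$ by Lemma~\ref{lem:form}(i).
\end{proof}

\begin{lem}\label{lem:step}
If $p$ is ordered, then so is $\sigma p$. More precisely, for $0<k-j\le r$,
\[
\bigl[(\sigma p)\hr{j},(\sigma p)\hr{k}\bigr] \ \ge \ \bigl|\,p\hr{j+1}(w)+\cdots+p\hr{k}(w)\bigr|^2 .
\]
\end{lem}
\begin{proof}
Let $A$, $B$ and $C$ be the sums of the $p\hr{l}$ over the integers $l$ in the consecutive intervals
\[
(j-r,\,k-r], \qquad (k-r,\,j], \qquad (j,\,k],
\]
respectively. By \eqref{eq:rules} we have $(\sigma p)\hr{j}=A+B$, $(\sigma p)\hr{k}=B+C$ and $A=tC$. Hence Lemma~\ref{lem:form}(i) gives
\begin{equation}\label{eq:key}
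[A+B,\,B+C] \ = \ [A,B]+[B,C]+|C(w)|^2 .
\end{equation}
Two adjacent intervals together consist of $r$ consecutive integers. So $[A,B]$ and $[B,C]$ are (possibly empty) sums of terms $[p\hr{l},p\hr{m}]$ with $0<m-l<r$, and these terms are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F=U_{r,i}^dh=(1-t)^d(a_i+a_{r+i}t+\cdots)$. All coefficients of $(1-t)^{-d}$ are positive, so $a_n\neq0$ if and only if $h_j>0$ for some $j\le n$. Thus $F(0)\ne0$ if and only if $h_j>0$ for some $j\le i$. Moreover $a_{r+i}\ne0$, so $F\neq0$ and $0$ is at most a simple root. By \eqref{eq:U} the coefficients of $F$ are nonnegative, so $F$ has no positive root.

If $d=1$ and $r\ge s-i$, then $\deg(\sigma h)<2r+i$, so $\deg F\le1$ and we are done.

Now let $r\ge s$, and suppose that $w\neq0$ is a non-real or multiple root of $F$. By Lemmas~\ref{lem:start} and~\ref{lem:step}, the polynomial $p=\sigma^{d-1}h$ is ordered. Take $j=i$ in Lemma~\ref{lem:step}. Since $(\sigma p)\hr{i}=F$, the left-hand side is zero by Lemma~\ref{lem:form}(ii). Letting $k=i+1,\dots,i+r$ in turn, we obtain
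\[
p\hr{i+1}(w) \ = \ \cdots \ = \ p\hr{i+r}(w) \ = \ 0 .
\]
Therefore $p(t)=\sum_{k=i+1}^{i+r}t^k\,p\hr{k}(t^r)$ vanishes at the $r$ distinct roots of $t^r-w$. None of these is a root of $\sigma$, because $w\neq1$. So they are all roots of $h$, and since $\deg h\le r$,
\[
h \ = \ h_r\,(t^r-w).
\]
It follows that $w$ is real, which completes the proof of (i) and (ii). It also follows that $r=s$ and $h_1=\cdots=h_{s-1}=0$. Finally $r\geq 2$, since for $r=s=1$ the polynomial $F=h$ is linear. This proves (iii).
\end{proof}

A related passage from a multiple root of one section to a common root of all sections, there by means of interlacing, occurs in \cite[Section 6.2]{AZ}.

\section{Application to lattice polytopes}\label{sec:applications}
Let $P$ be a lattice polytope of dimension $m\ge1$, so that $h^\ast(rP)=U_{r,0}^{m+1}h^\ast(P)$. The coefficients $h_j^\ast$ of $h^\ast(P)$ are nonnegative \cite{Stanley}. We also use the following standard facts \cite{BR}: $\deg h^\ast(P)\le m$ and $h^\ast_0=1$; the polytope $P$ contains $h_1^\ast+m+1$ lattice points; and $h^\ast_m$ of them lie in its relative interior. As $P$ has at least $m+1$ vertices, $h_1^\ast\ge h_m^\ast$. Conjecture~\ref{conj:BS} now follows as in \cite{Jochemko}.

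\begin{cor}[{\cite[Corollary 4.4]{Jochemko}}]
Let $s=\deg h^\ast(P)$ and $r\ge1$. The roots of $h^\ast(rP)$ are real and negative if $r\ge s$, and they are also simple if $r\ge\min\{s+1,m\}$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} with $i=0$. If $r\ge\min\{s+1,m\}$, the exception in (iii) would require $s=m\ge2$ and $h_1^\ast=0$. But $s=m$ implies $h_1^\ast\ge h^\ast_m>0$.
\end{proof}

\section{Optimality of the bound}\label{sec:optimality}
We first give two explicit examples with $r=s-i$.

\begin{example}\label{ex:counter}
Equation \eqref{eq:counter} follows from \eqref{eq:U} by reading off the odd coefficients of
\[
(1+t)^2(1+t^3) \ = \ 1+2t+t^2+t^3+2t^4+t^5 .
\]
The bound $r\ge s-i$ also fails for Cohen--Macaulay algebras. Over a field $K$, the algebra $K[x,y,u,v]/(x^8,xy,y^2)$ is Cohen--Macaulay of dimension $d=2$, and its Hilbert series has numerator $h=1+2t+t^2+t^3+\cdots+t^7$. The values of its Hilbert function at $3,7,11,15,\dots$ are $13,43,79,115,\dots$, and
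\[
U^2_{4,3}h \ = \ 13+17t+6t^2
\]
has discriminant $-23$.
\end{example}

For general parameters we construct a double root and then perturb it.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Write $U=U^d_{r,i}$, and let $f=U(1)=(\sigma^d)\hr{i}$ and $g=U(t)=(\sigma^d)\hr{i-1}$. By \eqref{eq:rules} we have $f(1)=g(1)=r^{d-1}$, whereas
\[
f(0) \ = \ \binom{i+d-1}{d-1} \ > \ \binom{i+d-2}{d-1} \ = \ g(0)
\]
because $d\ge2$. So the rational function $f/g$ is not constant, and it takes all but finitely many complex values on $\{z\in\CC: g(z)\neq0\}$. Choose $c>0$ and $w\in\CC$ with $f(w)=-cg(w)\neq0$. Then $w$ is a root of $f+cg=U(1+ct)$. By Theorem~\ref{thm:main} this root is negative and simple.

For real $\varepsilon$ with $|\varepsilon|<|w|$, the polynomial $h=(t^r-w)(1+ct)+\varepsilon$ has degree $r+1$ and nonnegative coefficients. By \eqref{eq:U}, $U(t^rq)=tU(q)$ for every polynomial $q$. Hence
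\[
Uh \ = \ f\cdot(\varphi+\varepsilon), \qquad\text{where}\qquad \varphi \ = \ \frac{(t-w)(f+cg)}{f}
\]
has a zero of order exactly two at $w$. Choose a disc $D$ centered at $w$ such that $f$ has no zero in $D$ and $\varphi$ has constant sign on $(D\cap\R)\setminus\{w\}$. If $\varepsilon\ne0$ has that same sign, then $Uh$ has no real root in $D$. If in addition $|\varepsilon|$ is small, then $Uh$ does have a root in $D$, by Rouch\'e's theorem. This settles the case $s=r+1$.

For $s>r+1$ replace $h$ by $h+\delta t^s$. For small $\delta>0$ a non-real root persists, again by Rouch\'e's theorem.
\end{proof}

Thus, for $d\ge2$, the least $r$ from which on $U^d_{r,i}h$ is real-rooted for all $h$ of degree $s$ with nonnegative coefficients is $\max\{s,i+1\}$. This replaces the value $\max\{s-i,i+1\}$ in \cite[Theorem 5.2]{Jochemko}. The two values agree for $i=0$, the case that governs dilations of polytopes.

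\section{An open question}\label{sec:open}
The polynomials constructed for Proposition~\ref{prop:sharp} need not be numerators of Hilbert series. For Cohen--Macaulay algebras, Theorem~\ref{thm:main} shows that $r\ge s$ suffices, and Example~\ref{ex:counter} shows that $r\ge s-i$ in general does not.

\begin{quest}
Given $s$, $d\ge2$ and $i\ge1$, what is the least $R>i$ such that $U^d_{r,i}h$ is real-rooted whenever $r\ge R$ and $h$ is the numerator, of degree $s$, of the Hilbert series of a $d$-dimensional standard graded Cohen--Macaulay algebra?
\end{quest}

\begin{thebibliography}{10}

\bibitem{AZ}
K.~A. Adiprasito and M.~Zhang, \emph{Unimodality of the hypersimplex}, preprint, arXiv:2612.39016.

\bibitem{AW}
C.~A. Athanasiadis and D.~G. Wagner, \emph{Veronese sections and interlacing matrices of polynomials and formal power series}, arXiv:2404.12989.

\bibitem{BR}
M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, 2nd ed., Springer, New York, 2015.

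\bibitem{BS}
M.~Beck and A.~Stapledon, \emph{On the log-concavity of Hilbert series of Veronese subrings and Ehrhart series}, Math. Z. 264 (2010), 195--207.

\bibitem{BW}
F.~Brenti and V.~Welker, \emph{The Veronese construction for formal power series and graded algebras}, Adv. in Appl. Math. 42 (2009), 545--556.

\bibitem{Fisk}
S.~Fisk, \emph{Polynomials, roots, and interlacing}, arXiv:math/0612833.

\bibitem{Jochemko}
K.~Jochemko, \emph{On the real-rootedness of the Veronese construction for rational formal power series}, Int. Math. Res. Not. IMRN 2018, no.~15, 4780--4798. Statements and numbering are quoted from arXiv:1602.09139.

\bibitem{RS}
Q.~I. Rahman and G.~Schmeisser, \emph{Analytic Theory of Polynomials}, Oxford University Press, Oxford, 2002.

\bibitem{Stanley}
R.~P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. 6 (1980), 333--342.

\bibitem{Zhang}
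P.~B. Zhang, \emph{Interlacing polynomials and the Veronese construction for rational formal power series}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020), 1--16. Numbering is quoted from arXiv:1806.08165.

\end{thebibliography}

\end{document}
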